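# Feasible Interpolation for Multi-Modal Logics with Converses: Extracting Interpolants from Proofs with Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interpolants for grammar logics with converses are usually computed from cut-free proofs. We show that, for the *rigid implications* used in modal proof complexity, they can be computed in polynomial time from Hilbert-style (Frege) proofs and from tree sequent proofs with arbitrary cuts. This holds unconditionally for every grammar logic and, to our knowledge, is new already for $\mathsf{Kt}$, $\mathsf{KB}$, and $\mathsf{S5}$. By contrast, extended Frege proofs of these implications are essentially as short as classical ones. It follows that in each of these logics Frege does not simulate extended Frege, unless Blum integers can be factored by polynomial-size circuits. The separation persists when the Frege system receives all classical tautologies as axioms. We also show that the Frege system for $\mathsf{S5}$ is not polynomially bounded unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, and that an unconditional lower bound for it would settle a classical open problem. Our extraction algorithm replaces boxed formulae by truth values and revises these values until the proof is respected. The revisions are not monotone, but their number is quadratic because formulae are trees.

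**Keywords:** Converse modality · Extended Frege · Feasible interpolation · Grammar logics · Proof complexity · Tree sequent

## 1. Introduction

### 1.1. Grammar Logics and Interpolation

Grammar logics [8] are multi-modal logics whose axioms are read off from the productions of a grammar. In the version with converses [7], each box $[x]$ has a partner $[\bar x]$ that looks backward along the same relation. With seriality axioms, the class contains the tense logic $\mathsf{Kt}$ and its usual Horn extensions, the symmetric logics $\mathsf{KB}$ and $\mathsf{KTB}$, and the epistemic logics $\mathsf{S5}$ and $\mathsf{S5}_n$.

These logics have cut-free nested and tree sequent calculi [17, 21], from which interpolants can be computed [18]. Lyon [17] recently showed that, in the absence of bridge axioms, the computation can respect both the polarities of atoms and the indices of modalities. His method needs a cut-free proof, and he notes that the interpolant may be exponentially large. The method of Sano and Yamasaki [19] admits cuts, but only analytic ones. It is therefore natural to ask what can be extracted *efficiently* from proofs with *unrestricted* cuts.

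### 1.2. Feasible Interpolation

A proof system has *feasible interpolation* if implications with short proofs have interpolants with small circuits. This property turns circuit lower bounds into lower bounds on proofs [15]. Under cryptographic assumptions, it fails for the classical extended Frege system [16] and even for the classical Frege system [3]. Hence it also fails for arbitrary implications in modal Frege systems, which contain the classical one.

Positive results concern implications whose two sides are evaluated at different worlds. They go back to the feasible disjunction property of intuitionistic logic [4, 5] and its modal analogues [9]. Hrubeš [11, 12] found a monotone version and derived exponential lower bounds for logics contained in $\mathsf{S4}$ or $\mathsf{GL}$. Jeřábek [13] extended these to the transitive logics of unbounded branching; see [1] for a survey.

These arguments simulate a new root placed below a model. Converse modalities can see the new root, and the arguments break down. Indeed, Jeřábek [13] showed that extended Frege is as strong as substitution Frege in every extension of $\mathsf{KB}$, and that for logics such as $\mathsf{S5}$ it is equivalent, under translation, to classical extended Frege. This suggests that feasible interpolation is lost once converses are present. We show that this is so for extended Frege systems, but not for Frege systems.

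### 1.3. Contributions

We consider implications of the form
$$\bigwedge_{i}([a]p_i\lor[a]\neg p_i)\land\langle a\rangle A\ \to\ [a]B,$$
where the $p_i$ are the atoms shared by $A$ and $B$. Our results are as follows.

(1) In every grammar logic with converses, an interpolant for such an implication with Boolean $A$ and $B$ can be computed in polynomial time from a Frege proof or from a tree sequent proof with cuts (Theorem 5.4 and Corollary 5.5). For Frege proofs in bridge-free logics, $A$ and $B$ may also contain all modalities other than $[a]$ and $[\bar a]$, provided the $p_i$ occur outside them.

(2) We determine the proof complexity of the Boolean case up to a polynomial. If classical reasoning is free, the Frege proof size is the circuit size of an interpolant of $A\to B$. The extended Frege proof size is that of the classical tautology $A\to B$ (Theorem 6.3).

(3) Consequently, in no grammar logic with converses does Frege simulate extended Frege, unless Blum integers can be factored by polynomial-size circuits (Theorem 6.4). This does not rest on the conjectured separation of the two classical systems: it holds even if every tautology is an axiom.

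(4) If $\mathrm{NP}\not\subseteq\mathrm{P/poly}$, then the Frege system for the coNP-complete logic $\mathsf{S5}$ is not polynomially bounded. Conversely, any superpolynomial lower bound for it implies either $\mathrm{NP}\not\subseteq\mathrm{NC}^1/\mathrm{poly}$ or a superpolynomial lower bound for classical Frege (Theorem 6.5).

Two of our ingredients have precedents. Collecting valid formulae along a proof is the method of [5, 9, 11], where a single monotone closure suffices. The observation that tree-shaped nestings of queries are weaker than circuit-shaped ones is due to Gottlob [10], in his study of Carnap's modal logic. We combine these ideas in a non-monotone revision procedure. Our extended Frege upper bound follows the spirit of Jeřábek's work on $\mathsf{KB}$ [13], and we claim no novelty for it in the case of symmetric logics.

### 1.4. Paper Organization

Section 2 fixes the logics and defines rigid implications, and Section 3 describes the proof systems. Section 4 presents the revision algorithm. Section 5 bounds its running time and proves feasible interpolation. Section 6 derives the separation, and Section 7 lists open questions.

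## 2. Preliminaries

### 2.1. Grammar Logics with Converses

An *alphabet* is a finite non-empty set $\Sigma$ with an involution $x\mapsto\bar x$. Unlike [17], we permit $\bar x=x$, so that symmetric logics are covered in their usual languages. Formulae are built from atoms and $\top,\bot$ using $\neg,\land,\lor,\to$ and $[x]$ for $x\in\Sigma$. We set $\langle x\rangle A:=\neg[x]\neg A$, and $[s]A:=[x_1]\cdots[x_k]A$ for a possibly empty string $s=x_1\cdots x_k$. A formula is *Boolean* if it has no modalities. The *size* $|A|$ is the number of symbols of $A$.

A *frame* is a non-empty set with relations $R_x$ for $x\in\Sigma$, where $R_{\bar x}$ is the converse of $R_x$. We write $R_s$ for the composition along $s$, with $R_\varepsilon$ the identity. Throughout, $\mathcal C$ is a finite set of *path conditions* $R_s\subseteq R_x$ and *seriality conditions* "$R_x$ is serial". A formula is *valid* if it is true at all worlds of all models based on frames satisfying $\mathcal C$. The valid formulae form the grammar logic $\mathsf{K_m}(\mathcal C)$. The one-point frame with all relations reflexive satisfies every $\mathcal C$, so $\bot$ is never valid.

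For $\mathcal C=\emptyset$, the alphabet $\{a,\bar a\}$ gives $\mathsf{Kt}$ if $\bar a\ne a$, and $\mathsf{KB}$ if $\bar a=a$. Adding $R_\varepsilon\subseteq R_a$ and $R_{aa}\subseteq R_a$ to the latter gives $\mathsf{S5}$, for which we write $\Box$ and $\Diamond$. A logic is *bridge-free* [17] if $s\in\{x,\bar x\}^*$ for each of its conditions $R_s\subseteq R_x$.

**Definition 2.1 (Closed Set).** A set $\Lambda\subseteq\Sigma$ is *closed* if it is closed under converses, and $x\in\Lambda$ whenever $(R_s\subseteq R_x)\in\mathcal C$ and $s$ contains a character of $\Lambda$. A *$\Lambda$-box* is a formula $[x]A$ with $x\in\Lambda$, and $A$ is its *argument*. A formula is *$\Lambda$-free* if it contains no $\Lambda$-box.

The set $\Sigma$ is always closed, and the $\Sigma$-free formulae are the Boolean ones. In a bridge-free logic, each set $\{a,\bar a\}$ is closed.

### 2.2. Rigid Implications

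**Definition 2.2 (Rigid Implication).** Fix $a\in\Sigma$ and atoms $\vec p=p_1,\dots,p_n$. Let $A$ and $B$ be formulae in which no $p_i$ occurs within the scope of a modality. We define
$$\mathrm{Rig}:=\bigwedge_{i\le n}([a]p_i\lor[a]\neg p_i),\qquad \Theta(A,B):=(\mathrm{Rig}\land\langle a\rangle A)\to[a]B,$$
and call $\Theta(A,B)$ a *rigid implication*. A *separator* is a Boolean circuit $I(\vec p)$ such that $A\to I$ and $I\to B$ are valid. The rigid implication is *Boolean* if $A$ and $B$ are Boolean and $\vec p$ lists their common atoms.

The formula $\mathrm{Rig}$ says that all $a$-successors agree on $\vec p$. Thus, for a separator $I$, both
$$(\mathrm{Rig}\land\langle a\rangle A)\to[a]I\qquad\text{and}\qquad[a]I\to[a]B$$
are valid. If the $p_i$ occur in $B$, then $[a]I$ is an interpolant of $\Theta(A,B)$ that uses only common atoms and common indices.

A Boolean rigid implication is valid iff $A\to B$ is a tautology. One direction follows from Craig's theorem, and the other from the one-point frame. Its separators are exactly the circuits that interpolate $A\to B$.

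A classical proof system has *feasible interpolation* if every implication with a proof of size $s$ has an interpolating circuit of size $s^{O(1)}$. We use the following result.

**Theorem 2.3 (Bonet, Pitassi, and Raz [3]).** *If the classical Frege system has feasible interpolation, then Blum integers can be factored by polynomial-size circuits.*

**Remark 2.4.** Some restriction on implications is needed. A modal interpolant of a Boolean implication becomes a Boolean one when its modalities are erased. By Theorem 2.3, we therefore cannot expect feasible interpolation for all implications.

## 3. Proof Systems

### 3.1. Frege and Extended Frege Systems

The *Frege system* $\mathsf F(\mathcal C)$ has a finite complete set of classical axiom schemes, modus ponens, necessitation $A\,/\,[x]A$, and the following schemes:

| Name | Scheme | Present for |
|---|---|---|
| (K) | $[x](A\to B)\to([x]A\to[x]B)$ | each $x\in\Sigma$ |
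| (Cv) | $A\to[x]\neg[\bar x]\neg A$ | each $x\in\Sigma$ |
| (P) | $[x]A\to[s]A$ | each $(R_s\subseteq R_x)\in\mathcal C$ |
| (D) | $\neg[x]\bot$ | each $x$ that $\mathcal C$ requires to be serial |

It is sound, and it is complete by Sahlqvist's theorem. A *proof* $\pi$ is a sequence of formulae, each annotated with its justification. Its size $|\pi|$ is its total number of symbols. Instances of any fixed derivable rule have derivations of linear size, so the particular choice of schemes does not matter [14, §2.2]. We use this fact without further comment.

The *extended Frege system* $\mathsf{EF}(\mathcal C)$ also permits *extension axioms* $e\leftrightarrow A$. Here the atom $e$ occurs neither in $A$, nor in earlier lines, nor in the conclusion. All rules, including necessitation, apply to these axioms. The classical systems [6] are denoted by $\mathsf F$ and $\mathsf{EF}$.

A system *simulates* another if every formula with a proof of size $s$ in the latter has a proof of size $s^{O(1)}$ in the former. It is *polynomially bounded* if every valid $E$ has a proof of size $|E|^{O(1)}$.

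We prove our interpolation theorem for a system in which classical reasoning costs nothing.

**Definition 3.1.** The system $\mathsf F^+(\mathcal C)$ extends $\mathsf F(\mathcal C)$ with all substitution instances of classical tautologies as axioms, and with extension axioms $e\leftrightarrow A$ for *Boolean* $A$.

Our algorithms take a correct annotated proof as input, so they never have to recognize tautologies.

### 3.2. Tree Sequents with Cut

A *tree sequent* $\mathcal T\vdash\Gamma$ consists of a tree $\mathcal T$ of relational atoms $wR_xu$ and a multiset $\Gamma$ of labeled formulae $w:A$ in negation normal form. The calculus $\mathsf{TK_m}(\mathcal C)$ of [17] has the usual one-sided initial and propositional rules, each acting at a single label, and the rules
$$\frac{\mathcal T,wR_xu\vdash u:A,\Gamma}{\mathcal T\vdash w:[x]A,\Gamma}\,[x]\qquad\frac{\mathcal T\vdash w:\langle x\rangle A,u:A,\Gamma}{\mathcal T\vdash w:\langle x\rangle A,\Gamma}\,\langle x\rangle\qquad\frac{\mathcal T,wR_xu\vdash\Gamma}{\mathcal T\vdash\Gamma}\,\mathsf d_x.$$
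In the first and third rules, $u$ is fresh. In the second, $u$ is a label of the conclusion, subject to a reachability condition that we do not need. The *cut* rule infers $\mathcal T\vdash\Gamma$ from $\mathcal T\vdash w:A,\Gamma$ and $\mathcal T\vdash w:\dot\neg A,\Gamma$, where $\dot\neg A$ is the negation normal form of $\neg A$. A proof of a formula means a proof of its negation normal form at a single label.

Call a normal logic *compatible with universal frames* if it is valid on all frames in which every relation is universal. Let $E^\circ$ be the result of replacing every $[x]$ in $E$ by $\Box$.

**Lemma 3.2 (Collapse).** *An $\mathsf F(\mathsf{S5})$-proof of $E^\circ$ can be computed in polynomial time from either of the following:*

1. *a proof of $E$ in $\mathsf{TK_m}(\mathcal C)$ with cut;*
2. *a Frege proof of $E$ in a fixed finitely axiomatized normal logic that is compatible with universal frames.*

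*Proof.* For (2), each of the finitely many axioms becomes an $\mathsf{S5}$-theorem, and the rules are preserved.

For (1), erase all indices. Translate a sequent as $\bigvee_w\Box G_w$, where $w$ ranges over its labels and $G_w$ is the disjunction of the formulae at $w$. The empty disjunction is $\bot$. We derive the translation of each conclusion from those of its premises.

Initial sequents follow by necessitation. For the propositional rules and cut, only one label $w$ changes, and the conjunction of the formulae $G_w$ of the premises implies that of the conclusion. Necessitation and (K) lift this implication under $\Box$. For cut we also use $\dot\neg A\leftrightarrow\neg A$, which has a polynomial-size proof by induction on $A$.

For the remaining rules, let $G_w$ and $G_u$ be computed from the context $\Gamma$. The rule $[x]$ follows from the $\mathsf{S5}$-theorem
$$(\Box G_w\lor\Box A)\to\Box(G_w\lor\Box A).$$
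The rule $\langle x\rangle$ with $u\ne w$ follows from
$$\Box(G_u\lor A)\to(\Box G_u\lor\Diamond A)\qquad\text{and}\qquad\Diamond A\to\Box(G_w\lor\Diamond A),$$
and with $u=w$ it follows from $A\to\Diamond A$. The rule $\mathsf d_x$ follows from $\neg\Box\bot$.

At the end we remove the outer $\Box$ by reflexivity and undo the negation normal form. ∎

## 4. The Revision Algorithm

In this section and in Section 5.1, we fix a closed set $\Lambda$ and an $\mathsf F^+(\mathcal C)$-proof $\pi$.

Call a formula *sound* if it is true throughout every $\mathcal C$-model in which the extension axioms of $\pi$ are true throughout. Valid formulae and these extension axioms are sound, and soundness is preserved by modus ponens and necessitation. Any model can be made to satisfy the extension axioms by redefining the extension atoms one after another. Hence a sound formula without extension atoms is valid. In particular, $\bot$ is not sound.

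Our plan is to read a $\Lambda$-box as saying that its argument has already been found to be sound.

**Definition 4.1 (Reduct).** A *store* is a finite set $\mathcal D$ of $\Lambda$-free formulae. The *reduct* $E^{\mathcal D}$ is defined recursively. The operation fixes atoms and constants, and it commutes with the Boolean connectives and with $[x]$ for $x\notin\Lambda$. For $x\in\Lambda$,
$$([x]A)^{\mathcal D}:=\begin{cases}\top&\text{if }A^{\mathcal D}\in\mathcal D,\\ \bot&\text{otherwise.}\end{cases}$$

Membership in $\mathcal D$ is purely syntactic, and no simplifications are performed. The reduct is $\Lambda$-free and no larger than $E$.

**Example 4.2.** Let $a\in\Lambda$ and $A=q\lor\neg q$. For $\mathcal D=\{\neg\bot\}$, the reduct of $[a]A$ is $\bot$, and so the reduct of $[a]\neg[a]A$ is $\top$. After $A$ is added to $\mathcal D$, the first reduct is $\top$ and the second is $\bot$. Enlarging the store can thus change a value in either direction.

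**Definition 4.3 (Requests).** Given a store $\mathcal D$, the lines of $\pi$ *request* formulae as follows, where always $x\in\Lambda$.

- (R1) A line $[x]A$ obtained by necessitation requests $A$.
- (R2) An axiom $[x](A\to B)\to([x]A\to[x]B)$ requests $B$ if both $(A\to B)^{\mathcal D}$ and $A^{\mathcal D}$ belong to $\mathcal D$.
- (R3) An axiom $A\to[x]\neg[\bar x]\neg A$ requests $\neg[\bar x]\neg A$ if $(\neg A)^{\mathcal D}\notin\mathcal D$.
- (R4) For an axiom $[x]A\to[x_1]\cdots[x_k]A$, put $A_k:=A$ and $A_{j-1}:=[x_j]A_j$. If $A^{\mathcal D}\in\mathcal D$, the axiom requests each $A_j$ with $x_j\in\Lambda$, in decreasing order of $j$.

There are no other requests. Requests of different lines are ordered as the lines are. A request $E$ is *met* if $E^{\mathcal D}\in\mathcal D$.

Each request is the argument of a $\Lambda$-box occurring in the requesting line.

**Lemma 4.4 (Soundness of Requests).** *Suppose that all members of $\mathcal D$ are sound.*

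1. *If some request is unmet, then the first unmet request has a sound reduct.*
2. *If all requests are met, then every line of $\pi$ has a sound reduct.*

*Proof.* Consider a line all of whose predecessors have sound reducts. We show that its first unmet request, if there is one, has a sound reduct, and that otherwise the line itself has a sound reduct. Both claims then follow by induction along $\pi$.

*Lines that never make requests.* The reduct of a substitution instance of a tautology is an instance of the same tautology. Extension axioms are Boolean and remain unchanged. The reduct of a modal axiom for $x\notin\Lambda$ is an instance of the same scheme; for (Cv) and (P), this uses that $\Lambda$ is closed. Modus ponens, and necessitation for $x\notin\Lambda$, commute with taking reducts. For $x\in\Lambda$, the reduct of (D) is $\neg\bot$, because $\bot\notin\mathcal D$.

*(R1).* The formula $A$ is an earlier line, so $A^{\mathcal D}$ is sound. If the request is met, the line has reduct $\top$.

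*(R2).* If no request is made, one of the two antecedents has reduct $\bot$. Otherwise $A^{\mathcal D}\to B^{\mathcal D}$ and $A^{\mathcal D}$ are sound, and hence so is $B^{\mathcal D}$. If the request is met, $[x]B$ has reduct $\top$.

*(R3).* If no request is made, then $\neg A^{\mathcal D}\in\mathcal D$ is sound, and so is every implication with antecedent $A^{\mathcal D}$. Otherwise, since $\bar x\in\Lambda$, the request has the sound reduct $\neg\bot$. If it is met, the consequent of the axiom has reduct $\top$.

*(R4).* If $A^{\mathcal D}\notin\mathcal D$, the antecedent has reduct $\bot$. Otherwise $A_k^{\mathcal D}$ is sound. Suppose that $A_j^{\mathcal D}$ is sound. If $x_j\notin\Lambda$, then $A_{j-1}^{\mathcal D}$ is sound by necessitation. If $x_j\in\Lambda$ and the request $A_j$ is met, then $A_{j-1}^{\mathcal D}=\top$. Descending in this way, we either reach the first unmet request, whose reduct is sound, or find that the consequent $A_0^{\mathcal D}$ is sound. ∎

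**Definition 4.5 (Revision Algorithm).** Start with $\mathcal D_0:=\emptyset$. If all requests relative to $\mathcal D_t$ are met, stop. Otherwise perform *step $t$*: let $H_t$ be the $\mathcal D_t$-reduct of the first unmet request, and put $\mathcal D_{t+1}:=\mathcal D_t\cup\{H_t\}$.

By Lemma 4.4(1), all stored formulae are sound. They are never retracted, even when the truth values used to form them are later revised. Since $H_t\notin\mathcal D_t$, the formulae $H_t$ are pairwise distinct.

## 5. Feasible Interpolation

### 5.1. Counting Revisions

A formula with $k$ boxes may have $2^k$ reducts, and a request that has been met may become unmet again. Nevertheless, a single run encounters only a few reducts.

Fix any finite initial segment $\mathcal D_0,\dots,\mathcal D_T$ of the run. Say that step $t<T$ *touches* a formula $E$ if $H_t=A^{\mathcal D_t}$ for the argument $A$ of some $\Lambda$-box occurring in $E$. Let $h(E)$ be the number of steps that touch $E$, and let $m(E)$ be the number of *occurrences* of $\Lambda$-boxes in $E$.

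**Lemma 5.1 (Locality).** *If step $t$ does not touch $E$, then $E^{\mathcal D_{t+1}}=E^{\mathcal D_t}$.*

*Proof.* We use induction on $E$. The only non-trivial case is a $\Lambda$-box $[x]A$. By the induction hypothesis, $A$ has the same reduct for both stores. This reduct differs from $H_t$, so it belongs to $\mathcal D_{t+1}$ iff it belongs to $\mathcal D_t$. ∎

**Lemma 5.2 (Revision Bound).** *For every formula $E$, we have $h(E)\le 2\,m(E)^2$.*

*Proof.* A step touches $E$ only if it touches an outermost $\Lambda$-box of $E$. As $\sum_i m_i^2\le(\sum_i m_i)^2$, it suffices to treat a $\Lambda$-box $E=[x]A$. We use induction on $m(E)$.

If $A$ is $\Lambda$-free, it has only one reduct, so $h(E)\le1$. Otherwise, let $N_1,\dots,N_k$ be the outermost occurrences of $\Lambda$-boxes in $A$. Put $m_i:=m(N_i)$, and number the occurrences so that $m_1$ is largest. Then
$$m(E)=1+m_1+r,\qquad\text{where } r:=\sum_{i\ge2}m_i.$$

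Let $\ell:=\sum_{i\ge2}h(N_i)$. The steps touching one of $N_2,\dots,N_k$ divide the times $0,\dots,T$ into at most $\ell+1$ intervals. By Lemma 5.1, the reducts of $N_2,\dots,N_k$ are constant on each interval. The reduct of $N_1$ may change many times, but it is always $\top$ or $\bot$. Since the reducts of the $N_i$ determine that of $A$, the formula $A$ has at most $2(\ell+1)$ distinct reducts over the whole segment.

No formula is stored twice, so at most $2(\ell+1)$ steps satisfy $H_t=A^{\mathcal D_t}$. Every other step that touches $E$ touches some $N_i$. By the induction hypothesis,
$$h(E)\le 2(\ell+1)+h(N_1)+\ell\le 2+2m_1^2+6\sum_{i\ge2}m_i^2.$$
The last sum is at most $m_1r$, and it is also at most $r^2$. Therefore
$$h(E)\le 2+2m_1^2+4m_1r+2r^2\le2(1+m_1+r)^2.\qquad∎$$

### 5.2. The Interpolation Theorem

**Theorem 5.3 (Feasible Disjunction).** *Let $\Lambda$ be closed, let $a\in\Lambda$, and let $A_0$ and $A_1$ be $\Lambda$-free. Given an $\mathsf F^+(\mathcal C)$-proof $\pi$ of $[a]A_0\lor[a]A_1$, one can compute in polynomial time an $i\in\{0,1\}$ such that $A_i$ is valid.*

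*Proof.* Run the revision algorithm on $\pi$. Each step touches the line that made the request. By Lemma 5.2, there are at most $\sum_{E\in\pi}2\,m(E)^2\le2|\pi|^2$ steps. Every stored formula has size at most $|\pi|$, so each step takes polynomial time.

Let $\mathcal D$ be the final store. By Lemma 4.4(2), the reduct of the last line is sound. It is a disjunction of two constants, so one of them is $\top$. Hence $A_i=A_i^{\mathcal D}\in\mathcal D$ for some $i$, which we output. The formula $A_i$ is sound and contains no extension atom, so it is valid. ∎

The inequality $m(E)\le|E|$ is where we use that lines are written out as formulae. If modal formulae could be abbreviated, $m(E)$ could be exponential in the size of the proof.

**Theorem 5.4 (Feasible Interpolation).** *Let $\Lambda$ be closed, and let $\Theta(A,B)$ be a rigid implication with $a\in\Lambda$ and with $A$ and $B$ $\Lambda$-free. Given an $\mathsf F^+(\mathcal C)$-proof $\pi$ of $\Theta(A,B)$, one can compute a separator in polynomial time.*

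*Proof.* For $g\in\{\bot,\top\}^n$, write $E[g]$ for the result of substituting $g$ for $\vec p$ in $E$. The $p_i$ occur in the conclusion, so they are not extension atoms. Substituting throughout $\pi$ therefore gives a proof of $\Theta(A,B)[g]$.

Each conjunct of $\mathrm{Rig}[g]$ follows from $[a]\top$ or from $[a]\neg\bot$. Thus we obtain, in polynomial time, a proof of
$$[a]\neg A[g]\lor[a]B[g].$$
Apply Theorem 5.3 to this proof. Put $I(g):=\bot$ if it selects the first disjunct, and $I(g):=\top$ otherwise. This computation takes time polynomial in $|\pi|$, so the standard simulation of machines by circuits yields a circuit for $I$ in polynomial time.

Consider a world at which $\vec p$ has the values $g$. As no $p_i$ occurs under a modality in $A$ or $B$, these formulae agree there with $A[g]$ and $B[g]$. If $A$ holds, then $\neg A[g]$ is not valid, so $I(g)=\top$. If $I(g)=\top$, then $B[g]$ is valid, so $B$ holds. ∎

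In a bridge-free logic, we may take $\Lambda=\{a,\bar a\}$. In an arbitrary grammar logic, we may take $\Lambda=\Sigma$.

**Corollary 5.5.** *Separators of Boolean rigid implications can be computed in polynomial time from proofs in each of the following systems:*

1. *$\mathsf F(\mathcal C)$ and $\mathsf F^+(\mathcal C)$, for every $\mathcal C$;*
2. *$\mathsf{TK_m}(\mathcal C)$ with cut, for every $\mathcal C$;*
3. *the Frege system of any finitely axiomatized normal logic compatible with universal frames.*

*Proof.* Claim (1) is Theorem 5.4 with $\Lambda=\Sigma$. For (2) and (3), apply Lemma 3.2 and then (1) for $\mathsf{S5}$. ∎

Item (3) reaches beyond path conditions. For example, it covers $\mathsf{KD45}$, $\mathsf{S4.3}$, the confluent and linear extensions of $\mathsf{Kt}$, and $\mathsf{S5}\times\mathsf{S5}$.

## 6. Frege versus Extended Frege

### 6.1. Selecting Witnesses

To use a classical proof of $A\to B$ in a proof of $\Theta(A,B)$, we must bring an assignment satisfying $A$ and one falsifying $B$ to the same world. There may be many such assignments, so we select one, an atom at a time. For a formula $E$ and an atom $z$, let
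$$E^z:=E\land\big(\langle\bar a\rangle\langle a\rangle(E\land z)\to z\big).$$

**Lemma 6.1 (Selection).** *In $\mathsf F(\emptyset)$:*

1. *$\langle a\rangle(E^z\land z)\to[a](E^z\to z)$ is provable;*
2. *$\neg E$ is derivable from $\neg E^z$.*

*Proof.* (1) The antecedent implies $\langle a\rangle(E\land z)$. By (Cv), this implies $[a]\langle\bar a\rangle\langle a\rangle(E\land z)$, and hence $[a](E^z\to z)$.

(2) Since $E\land z$ implies $E^z$, from $\neg E^z$ we get $\neg(E\land z)$. Two necessitations give $\neg\langle\bar a\rangle\langle a\rangle(E\land z)$. Thus $E\to E^z$, and so $\neg E$. ∎

The formula $E^z$ contains $E$ twice, so iterating the construction doubles the size at each stage. Extension axioms avoid this.

**Lemma 6.2 (Witnesses).** *Let $C(\vec z)$ be Boolean, where $\vec z=z_1,\dots,z_k$ includes $\vec p$, and let $G$ be any formula. In polynomial time, one can introduce an extension atom $e$ and formulae $c_z$ for $z\in\vec z$, and construct the following in $\mathsf{EF}(\emptyset)$:*

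1. *a proof of $\langle a\rangle e\to C(\vec c)$;*
2. *proofs of $(\mathrm{Rig}\land\langle a\rangle e)\to(c_{p_i}\leftrightarrow[a]p_i)$ for all $i$;*
3. *a derivation of $G\to\neg\langle a\rangle C$ from $G\to\neg\langle a\rangle e$.*

*Proof.* Introduce the extension axioms
$$e_0\leftrightarrow(C\land\langle\bar a\rangle G)\qquad\text{and}\qquad e_j\leftrightarrow(e_{j-1})^{z_j}\quad(1\le j\le k).$$
Put $e:=e_k$ and $c_{z_j}:=\langle a\rangle(e_j\land z_j)$. Then $e\to e_j$ has a short proof for every $j$. Lemma 6.1(1) and the definition of $c_z$ give, respectively,
$$c_z\to[a](e\to z)\qquad\text{and}\qquad\neg c_z\to[a](e\to\neg z).\tag{$*$}$$

(1) By induction on the subformulae $D$ of $C$, starting from $(*)$, we prove
$$D(\vec c)\to[a](e\to D)\qquad\text{and}\qquad\neg D(\vec c)\to[a](e\to\neg D).$$
Each induction step is an instance of a fixed derivable rule. Take $D=C$. Since $[a](e\to C)$ is provable, we obtain $\neg C(\vec c)\to[a]\neg e$, as required.

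(2) Assume $\mathrm{Rig}\land\langle a\rangle e$. By $(*)$, $c_{p_i}$ implies $\langle a\rangle p_i$, and hence $[a]p_i$ by $\mathrm{Rig}$. Likewise, $\neg c_{p_i}$ implies $\langle a\rangle\neg p_i$, and hence $\neg[a]p_i$.

(3) By (Cv), the formulae $G\to[a]H$ and $\langle\bar a\rangle G\to H$ are derivable from each other. The premise thus gives $\langle\bar a\rangle G\to\neg e$. As $e\to\langle\bar a\rangle G$ is provable, we get $\neg e$. Applying Lemma 6.1(2) $k$ times gives $\neg e_0$, that is, $\langle\bar a\rangle G\to\neg C$. This yields $G\to[a]\neg C$. ∎

### 6.2. The Separation Theorem

Two quantities are *polynomially related* if each is bounded by a fixed polynomial in the other.

**Theorem 6.3 (Proof Sizes of Rigid Implications).** *Fix $\mathcal C$, and let $\Theta=\Theta(A,B)$ range over valid Boolean rigid implications.*

1. *The least size of an $\mathsf F^+(\mathcal C)$-proof of $\Theta$ is polynomially related to $|\Theta|$ plus the least size of a circuit interpolating $A\to B$.*
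2. *The least size of an $\mathsf{EF}(\mathcal C)$-proof of $\Theta$ is polynomially related to the least size of a classical $\mathsf{EF}$-proof of $A\to B$.*

*Proof.* (1) One direction is Corollary 5.5. For the other, take an interpolating circuit. Introduce Boolean extension atoms for its gates, with output $o$, and let $\mathrm{Def}$ be the conjunction of their extension axioms. The tautologies $\mathrm{Def}\to(A\to o)$ and $\mathrm{Def}\to(o\to B)$ are axioms of $\mathsf F^+(\mathcal C)$. We therefore obtain $\langle a\rangle A\to\langle a\rangle o$ and $[a]o\to[a]B$.

Using the necessitated extension axioms, we prove $\mathrm{Rig}\to([a]v\lor[a]\neg v)$ for each gate $v$ in turn. The case $v=o$ completes the proof of $\Theta$.

(2) Erasing all modalities turns the modal axioms into instances of fixed tautologies, and it turns $\Theta$ into a formula from which $A\to B$ follows at once. This gives one direction.

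Conversely, take a classical $\mathsf{EF}$-proof of $A(\vec p,\vec q)\to B(\vec p,\vec r)$, where $\vec q$ and $\vec r$ are disjoint. We use Lemma 6.2 twice:

- for $A$ and $G_1:=\mathrm{Rig}\land\langle a\rangle\neg B$, obtaining $e$ and $\vec c$;
- for $\neg B$ and $G_2:=\mathrm{Rig}\land\langle a\rangle e$, obtaining $f$ and $\vec d$.

By parts (1) and (2) of the lemma, and replacement of equivalents in Boolean contexts,
$$(\mathrm{Rig}\land\langle a\rangle e\land\langle a\rangle f)\ \to\ A([a]\vec p,\vec c_{\vec q})\land\neg B([a]\vec p,\vec d_{\vec r})$$
has a polynomial-size proof. Substitute $[a]\vec p$, $\vec c_{\vec q}$, and $\vec d_{\vec r}$ for $\vec p$, $\vec q$, and $\vec r$ in the classical proof, keeping its extension atoms fresh. This refutes the consequent, so we have $G_2\to\neg\langle a\rangle f$.

Part (3) now gives $G_2\to\neg\langle a\rangle\neg B$, which is classically equivalent to $G_1\to\neg\langle a\rangle e$. A second use of part (3) gives $G_1\to\neg\langle a\rangle A$, and $\Theta$ follows. ∎

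**Theorem 6.4 (Separation).** *For every grammar logic with converses, $\mathsf F^+(\mathcal C)$ simulates $\mathsf{EF}(\mathcal C)$ on Boolean rigid implications iff classical $\mathsf{EF}$ has feasible interpolation.*

*Consequently, unless Blum integers can be factored by polynomial-size circuits, none of $\mathsf F(\mathcal C)$, $\mathsf F^+(\mathcal C)$, and $\mathsf{TK_m}(\mathcal C)$ with cut simulates $\mathsf{EF}(\mathcal C)$. In particular, under this assumption Frege does not simulate extended Frege in $\mathsf{Kt}$, $\mathsf{KB}$, $\mathsf{KTB}$, $\mathsf{S5}$, or $\mathsf{S5}_n$.*

*Proof.* The equivalence follows from the two parts of Theorem 6.3.

Suppose that one of the three systems simulates $\mathsf{EF}(\mathcal C)$, and let $A\to B$ have a classical Frege proof of size $s$. By Theorem 6.3(2), $\Theta(A,B)$ has a proof of size $s^{O(1)}$ in that system. By Corollary 5.5, $A\to B$ has an interpolating circuit of size $s^{O(1)}$. Now apply Theorem 2.3. ∎

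The same proof applies to every logic in Corollary 5.5(3) that contains the converse axioms. It is also quantitative. If a family of classical implications has polynomial-size $\mathsf{EF}$-proofs but requires interpolating circuits of size $2^{n^{\Omega(1)}}$, then the modal separation is of the order $2^{n^{\Omega(1)}}$ as well.

### 6.3. The Need for an Assumption

For $\mathsf{S5}$, we can almost characterize when the Frege system has short proofs of all theorems. Recall that $\mathrm{NC}^1/\mathrm{poly}$ consists of the languages with polynomial-size Boolean formulae.

**Theorem 6.5.**

1. *If $\mathsf F(\mathsf{S5})$ is polynomially bounded, then $\mathsf F$ is polynomially bounded and $\mathrm{NP}\subseteq\mathrm{P/poly}$.*
2. *If $\mathsf F$ is polynomially bounded and $\mathrm{NP}\subseteq\mathrm{NC}^1/\mathrm{poly}$, then $\mathsf F(\mathsf{S5})$ is polynomially bounded.*

*Proof.* (1) Erasing modalities shows that $\mathsf F$ is polynomially bounded, so $\mathrm{NP}=\mathrm{coNP}$. For $L\in\mathrm{NP}$, there are then Boolean formulae $A_n(\vec p,\vec q)$ and $B_n(\vec p,\vec r)$ of polynomial size such that $\exists\vec q\,A_n$ and $\forall\vec r\,B_n$ both define $L\cap\{0,1\}^n$. The valid formulae $\Theta(A_n,B_n)$ have polynomial-size proofs. By Corollary 5.5 they have polynomial-size separators, and these decide $L$.

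(2) Let $C_0$ be an $\mathsf{S5}$-theorem with atoms $\vec z$ and boxed subformulae $\Box C_1,\dots,\Box C_k$. For a subformula $C$, let $C^\flat(\vec b,\vec z)$ result from replacing each outermost $\Box C_i$ by a fresh atom $b_i$. Put $D:=\bigwedge_{i\ge1}(b_i\to C_i^\flat)$. By assumption, for $0\le i\le k$, the coNP condition $\forall\vec z\,(D\to C_i^\flat)$ is expressed by a Boolean formula $J_i(\vec b)$ of polynomial size.

We claim that the following are tautologies:
$$(J_i\land D)\to C_i^\flat\quad(0\le i\le k),\qquad\qquad\Big(\bigwedge_{i\ge1}(J_i\to b_i)\Big)\to J_0.$$
The first kind holds by the choice of $J_i$. For the last formula, fix $\vec b$ satisfying its antecedent, and let $W$ be the set of assignments to $\vec z$ that satisfy $D$. If $W$ is empty, then $J_0$ holds. Otherwise, regard $W$ as a model with the universal relation. For $i\ge1$, $b_i$ implies $J_i$ by the definition of $D$, and $J_i$ implies $b_i$ by the antecedent. An induction on subformulae then shows that each $C$ agrees with $C^\flat$ on $W$. As $C_0$ is valid, $J_0$ holds.

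Take polynomial-size $\mathsf F$-proofs of these tautologies, and substitute $\Box C_i$ for $b_i$. Write $J_i'$ for the resulting instance of $J_i$. The formula $D$ becomes a conjunction of reflexivity axioms, so we obtain $J_i'\to C_i$.

Each $J_i'$ is a Boolean combination of boxed formulae. Therefore $J_i'\to\Box J_i'$ has a polynomial-size $\mathsf{S5}$-proof, by simultaneous induction on its Boolean subformulae and their negations. Necessitation and (K) now give $J_i'\to\Box C_i$ for all $i\ge1$. The last tautology yields $J_0'$, and hence $C_0$. ∎

An unconditional version of Theorem 6.4 for $\mathsf{S5}$ would therefore prove that classical Frege is not polynomially bounded or that $\mathrm{NP}\not\subseteq\mathrm{NC}^1/\mathrm{poly}$.

## 7. Concluding Remarks

We have shown that neither cuts nor arbitrarily strong classical reasoning prevent the efficient interpolation of rigid implications in logics with converses. Assuming that factoring is hard, abbreviations for modal formulae do prevent it. They allow a proof to select a witness in polynomially many stages (Lemma 6.2), whereas formulae that are written out in full admit only quadratically many revisions (Lemma 5.2).

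Our interpolants respect the indices of modalities. Unlike those of [17], our separators need not respect polarities, and for $\mathsf F^+(\mathcal C)$ this is unavoidable. The clique–coloring implications have polynomial-size interpolating circuits [20], and hence short $\mathsf F^+(\mathcal C)$-proofs by Theorem 6.3, while their monotone interpolants are exponentially large [2].

Two questions remain open. First, Theorem 6.5(2) concerns only $\mathsf{S5}$, and we have not determined whether Frege and extended Frege can be separated unconditionally in $\mathsf{Kt}$ or $\mathsf{KB}$. Second, closing the gap between $\mathrm{P/poly}$ and $\mathrm{NC}^1/\mathrm{poly}$ in Theorem 6.5 would characterize the polynomial boundedness of $\mathsf F(\mathsf{S5})$ in purely classical terms.
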